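\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}
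\DeclareMathOperator{\tr}{tr}

\title{Stability of the tangent bundle for Kronecker moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is a long-standing problem to decide which Fano manifolds of Picard rank one have a stable tangent bundle. Stability is necessary for the existence of a K\"ahler--Einstein metric, and it can fail. Kronecker moduli spaces are the quiver analogues of Grassmannians, and they form a three-parameter series of Fano manifolds of Picard rank one. In this paper, we prove that every fine Kronecker moduli space of positive dimension has a stable tangent bundle. The main ingredient is a maximal rank theorem for homomorphisms between a general Kronecker module and a general submodule with the same target space. We combine it with two estimates for the degree of a quotient of the tangent bundle, one from lines in a Grassmannian and one from an osculating filtration.
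\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The stability of the tangent bundle is a basic question about a Fano manifold. Much of the interest in it comes from differential geometry: a K\"ahler--Einstein Fano manifold has a polystable tangent bundle. In higher dimensions, both properties are hard to check, even for varieties that are otherwise well understood. See \cite{XuZhuang} for a recent account of the open problems in this area.

One source of higher dimensional Fano manifolds is moduli spaces of quiver representations \cite{FRS}. The basic examples of Picard rank one come from the quiver with two vertices and $m$ parallel arrows. They are the \emph{Kronecker moduli spaces} $K(m;a,b)$, which parametrize stable $m$-tuples of $b\times a$ matrices up to change of basis. In this paper, we settle the stability question for all of these Fano manifolds. We work over $\CC$.

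\begin{thm}\label{thm:main}
Let $a$ and $b$ be coprime positive integers, and suppose that $M=K(m;a,b)$ has positive dimension. Then the tangent bundle $T_M$ is slope stable.
\end{thm}

Below we explain the context of the theorem and the steps in its proof.

\subsection*{The stability problem}
It was conjectured for many years that every Fano manifold of Picard rank one has a stable tangent bundle (see \cite{Peternell}). This is true in index one \cite{Reid}, for complete intersections and in dimension at most four \cite{PW}, and in dimension five \cite{Hwang98}. Hwang also proved semistability in dimension six \cite{Hwang98}, and stability for moduli spaces of rank two bundles with fixed odd determinant on a curve \cite{Hwang00}. Kanemitsu \cite{Kanemitsu} then found horospherical counterexamples. The question therefore has to be decided separately for each series of examples.

\subsection*{Kronecker moduli spaces}
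The variety $K(m;a,b)$ has dimension $mab-a^2-b^2+1$ and Fano index $m$. For $a=1$ it is a Grassmannian, and stability is classical \cite{Ramanan,Umemura}. The sixfold $K(3;2,3)$ has a semistable tangent bundle by \cite{Hwang98}. To our knowledge, the remaining cases were open. For fixed $m\geq 3$ the dimension is unbounded, so results which require the index to be large compared with the dimension do not apply. Nor does the natural action of $\PGL(m)$ have an open orbit in general.

Dr\'ezet \cite{Drezet87,Drezet88} showed that a moduli space of semistable sheaves of positive rank on $\PP^2$ with Picard group $\ZZ$ is a Kronecker moduli space. The dimension vector is coprime if the class of the sheaves is primitive. Theorem \ref{thm:main} thus has the following consequence.

\begin{cor}
Let $M$ be a moduli space of semistable sheaves on $\PP^2$ of positive rank and primitive class. If $M$ has Picard rank one, then $T_M$ is stable.
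\end{cor}

By \cite{UY}, the bundles in Theorem \ref{thm:main} carry Hermitian--Einstein metrics for every K\"ahler metric on $M$. We do not prove the stronger statement that $M$ is K\"ahler--Einstein, and we do not treat non-coprime dimension vectors.

\subsection*{A maximal rank theorem}
The space $K(m;a,b)$ is the quotient of a Grassmannian of subspaces of $\CC^a\otimes\CC^m$ by $\PGL(a)$. Each of its tangent spaces is therefore a space of matrices modulo a copy of $\fsl(a)$. The next result says that this copy of $\fsl(a)$ is in general position with respect to submatrices of every size.

\begin{thm}[see Corollary \ref{cor:flags}]\label{thm:introrank}
Let $m\geq 3$, and let $N'\subset R\subset \CC^a\otimes\CC^m$ be a general flag of subspaces of any given dimensions. Then the natural map
\[\fsl(a)\to \Hom\big(N',(\CC^a\otimes \CC^m)/R\big)\]
is injective or surjective.
\end{thm}

This is a statement about $\Hom$ and $\Ext^1$ for two representations of the Kronecker quiver. Schofield \cite{Schofield} computed these groups for two independent general representations. Here one representation is contained in the other, so the pair usually lies on a proper degeneracy locus. We combine Schofield's dimension counts with a study of the conormal bundle of that locus.

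\subsection*{Two estimates}
Suppose that $T_M$ has a destabilizing quotient. We first restrict it to the images of lines in the Grassmannian. This follows the method of Hwang \cite{Hwang98,Hwang00}, which turns a bound on degrees along rational curves into linear algebra in a single tangent space. Theorem \ref{thm:introrank} then gives a contradiction unless $m$ is fairly large compared with $a$ and $b$. Next we pull the quotient back to the projective space of all $m$-tuples of matrices and differentiate. This gives a contradiction when $m$ is large. Up to isomorphism, ten spaces escape both estimates, and we treat them directly.

\subsection*{Plan of the paper}
In \S\ref{sec:background}, we review Kronecker moduli spaces and fix notation. In \S\ref{sec:rank}, we prove the maximal rank theorem. The estimate from lines is in \S\ref{sec:lines}, and the estimate from differentiation is in \S\ref{sec:osculating}. In \S\ref{sec:proof}, we prove Theorem \ref{thm:main}. Appendix \ref{ap:numerical} contains the elementary comparison of the two estimates.

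\section{Kronecker moduli spaces and slope stability}\label{sec:background}

In this section, we collect the standard facts that we need. References are \cite{Drezet87,King,FRS}.

\subsection{The GIT construction}
Let $U_1$, $U_2$ and $E$ be vector spaces of dimensions $a$, $b$ and $m$, where $a$ and $b$ are coprime. The group $G=(\GL(U_1)\times\GL(U_2))/\CC^*$ acts on
\[V=\Hom(U_1\otimes E,U_2).\]
Its character group is generated by $\chi(g_1,g_2)=\det(g_1)^{-b}\det(g_2)^a$. Every $\chi$-semistable point is stable, and the stable locus $V^s$ is a principal $G$-bundle over a smooth projective variety $M=K(m;a,b)$. The character $\chi$ gives an ample divisor class $H$ on $M$, and $\GL(E)$ acts on $M$. We set
\[g:=\dim G=a^2+b^2-1,\qquad n:=\dim M=mab-g,\]
and we always assume that $n>0$.

\begin{lem}\label{lem:pic}
The complement of $V^s$ has codimension at least two in $V$. Moreover $\Pic(M)=\ZZ H$ and $-K_M=mH$.
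\end{lem}
\begin{proof}
A divisorial component of $V\setminus V^s$ would be cut out by a non-constant semi-invariant. A semi-invariant of weight $\chi^d$ is homogeneous of degree $dab$, so $d>0$. We would obtain a nowhere vanishing section of the ample class $dH$, which is impossible since $n>0$. Hence $\Pic(M)$ is the character group of $G$. The anticanonical class corresponds to $\det V=\chi^m$.
\end{proof}

\subsection{Reflections}
Transposing matrices gives $K(m;a,b)\cong K(m;b,a)$. Passing to the kernel of $U_1\otimes E\to U_2$ gives $K(m;a,b)\cong K(m;ma-b,a)$ (see \cite{Drezet87}). By choosing a presentation with $a+b$ minimal, we may assume that $a\leq b\leq ma/2$.

\begin{eg}\label{eg:grass}
If $a=1$, then $M$ is the Grassmannian of $b$-dimensional quotients of $E$. Its tangent bundle is an irreducible homogeneous bundle, and so it is stable \cite{Ramanan,Umemura}. If $m\leq 2$, then $n>0$ forces $m=2$ and $a=b=1$, so we are again in this case.
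\end{eg}

From now on, except in \S\ref{sec:rank}, we assume that
\begin{equation}\label{eq:range}
m\geq 3,\qquad 2\leq a<b\leq ma/2,\qquad \gcd(a,b)=1.
\end{equation}
We use the notation
\[b':=ma-b\geq b,\qquad h:=a^2-1,\qquad \nu:=\frac{n}{ma}=b-\frac{g}{ma}.\]
Then $n=bb'-h$. This is an increasing function of $b$ for $b\leq ma/2$. Comparing with $b=a+1$ gives
\begin{equation}\label{eq:nu}
n\geq (m-2)a(a+1)\geq ma,\qquad\text{so that}\qquad 1\leq \nu<b.
\end{equation}

\subsection{Two intermediate quotients}\label{sec:intermediate}
Let $\GG$ be the Grassmannian of $b$-dimensional quotients of $U_1\otimes E$. Stable points of $V$ are surjective maps, so $\GG^s:=V^s/\GL(U_2)$ is an open subset of $\GG$. By Lemma \ref{lem:pic}, its complement has codimension at least two. The map $\GG^s\to M$ is a principal $\PGL(U_1)$-bundle, and $H$ pulls back to $\cO_\GG(a)$. At a point $U_1\otimes E\to U_2$ of $\GG^s$ with kernel $N$, the tangent space of $\GG$ is $N^*\otimes U_2$. The corresponding tangent space of $M$ is
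\begin{equation}\label{eq:tangent}
T=(N^*\otimes U_2)/\fsl(U_1).
\end{equation}
Here $A\in\fsl(U_1)$ is sent to the composition of $A\otimes 1\colon N\to U_1\otimes E$ with the projection to $U_2$.

Similarly, the projective space $\PP(V)$ of lines in $V$ has an open subset with complement of codimension at least two which maps smoothly onto $M$. There $H$ pulls back to $\cO(ab)$.

\subsection{Slope stability}
Let $\cQ$ be a torsion-free quotient of $T_M$. Throughout, we write
\[s=\operatorname{rank}\cQ,\qquad r=n-s,\qquad c_1(\cQ)=eH.\]
The sheaf $\cQ$ is locally free outside a closed subset of codimension at least two.

\begin{mydef}
The quotient $\cQ$ is \emph{destabilizing} if $0<s<n$ and $e/s\leq m/n$. The bundle $T_M$ is \emph{stable} if it has no destabilizing quotient.
\end{mydef}

A destabilizing quotient satisfies
\begin{equation}\label{eq:destab}
e\leq m-1,\qquad s\geq \nu ea,\qquad r\leq \nu(m-e)a.
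\end{equation}

\section{A maximal rank theorem for Kronecker modules}\label{sec:rank}

In this section, we prove Theorem \ref{thm:introrank}. The only standing assumption is that $m=\dim E\geq 3$.

\subsection{Homomorphisms of given rank}
A \emph{module} $X$ of dimension vector $(x_1,x_0)$ is a linear map $\iota\colon X_1\to X_0\otimes E$ with $\dim X_i=x_i$. The modules of dimension vector $\alpha$ on fixed vector spaces form an affine space $\Rep(\alpha)$. Let $Y$ be a second module, given by $\jmath\colon Y_1\to Y_0\otimes E$. Then $\Hom(X,Y)$ and $\Ext^1(X,Y)$ are the kernel and cokernel of
\begin{equation}\label{eq:complex}
\begin{aligned}
\Hom(X_1,Y_1)\oplus\Hom(X_0,Y_0)&\to\Hom(X_1,Y_0\otimes E),\\
(f_1,f_0)&\mapsto \jmath f_1-f_0\iota,
\end{aligned}
\end{equation}
where we abbreviate $f_0\otimes 1$ to $f_0$. The difference of their dimensions is the Euler form
\[\langle (x_1,x_0),(y_1,y_0)\rangle=x_1y_1+x_0y_0-mx_1y_0.\]
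The \emph{rank} of $f=(f_1,f_0)$ is the vector $(\operatorname{rank}f_1,\operatorname{rank}f_0)$. The following dimension counts are due to Schofield \cite{Schofield}.

\begin{lem}\label{lem:schofield}
Let $\alpha$ and $\beta$ be dimension vectors.
\begin{enumerate}
\item There is a dense open subset $\Rep(\alpha)^\circ\subset\Rep(\alpha)$ such that $\langle\gamma,\alpha-\gamma\rangle\geq 0$ whenever a module in $\Rep(\alpha)^\circ$ has a submodule of dimension vector $\gamma$.
\item For $\gamma\leq\alpha,\beta$, let $I_\gamma$ be the variety of triples $(X,Y,f)$, where $X\in\Rep(\alpha)$, $Y\in\Rep(\beta)$, and $f\in\Hom(X,Y)$ has rank $\gamma$. Then $I_\gamma$ is irreducible, and
\[\dim I_\gamma=\dim\Rep(\alpha)+\dim\Rep(\beta)+\langle\alpha,\beta\rangle-\langle\alpha-\gamma,\beta-\gamma\rangle.\]
\end{enumerate}
\end{lem}
\begin{proof}
Pairs consisting of a module and a submodule of dimension vector $\gamma$ form a vector bundle over a product of two Grassmannians. Its dimension is $\dim\Rep(\alpha)+\langle\gamma,\alpha-\gamma\rangle$, and this gives (1).

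For (2), fix a pair of linear maps $(f_1,f_0)$ of rank $\gamma$. The linear map $(\iota,\jmath)\mapsto \jmath f_1-f_0\iota$ has cokernel $\Hom(\ker f_1,\coker f_0\otimes E)$. So $I_\gamma$ is a vector bundle over the irreducible variety of such pairs, and adding the dimensions of base and fibre gives the formula.
\end{proof}

For the rest of this section, let
\[\alpha=(x,a),\qquad\beta=(y,a),\qquad 0\leq x\leq y,\quad a\geq 1.\]

\begin{lem}\label{lem:positive}
Let $X\in\Rep(\alpha)^\circ$ and $Y\in\Rep(\beta)^\circ$. Suppose that $f\in\Hom(X,Y)$ has rank $\gamma=(z,w)$ with $0<w<a$. Then $\langle\alpha-\gamma,\beta-\gamma\rangle\geq 1$.
\end{lem}
\begin{proof}
Define rational numbers
\[\bar x=\frac{x-z}{a-w},\qquad \bar y=\frac{y-z}{a-w},\qquad \bar z=\frac zw,\]
so that $0\leq\bar x\leq\bar y$. Lemma \ref{lem:schofield}(1), applied to $\ker f\subset X$ and to $\operatorname{im}f\subset Y$, gives
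\[\bar x(m-\bar z)\leq 1,\qquad \bar z(m-\bar y)\leq 1.\]
Suppose that $\langle\alpha-\gamma,\beta-\gamma\rangle\leq 0$. This says that $\bar x(m-\bar y)\geq 1$, so $\bar x$ and $m-\bar y$ are positive. Comparison with the two inequalities above gives $\bar y\leq\bar z$ and $\bar z\leq\bar x$. Thus all three numbers are equal, and $\bar x(m-\bar x)=1$. This equation has no rational solution for $m\geq 3$.
\end{proof}

\subsection{The conormal argument}
The variety $I_\alpha$ parametrizes injective homomorphisms. The pairing used in the next proof is the analogue of the Petri map in Brill--Noether theory \cite{ACGH}.

\begin{thm}\label{thm:rank}
For a general point $(X,Y,f)$ of $I_\alpha$, we have $\Ext^1(X,Y)=0$ or $\dim\Hom(X,Y)=1$.
\end{thm}
\begin{proof}
We use induction on $a$. Both projections $I_\alpha\to\Rep(\alpha)$ and $I_\alpha\to\Rep(\beta)$ are surjective. If $y\geq ma$, then a general $\jmath$ is surjective, and so is \eqref{eq:complex}. We may therefore assume that $y<ma$.

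Let $Z$ be a smooth dense open subset of the image of $I_\alpha$ in $\Rep(\alpha)\times\Rep(\beta)$. After shrinking $Z$, we may assume that for all $(X,Y)\in Z$:
\begin{itemize}
\item $X\in\Rep(\alpha)^\circ$ and $Y\in\Rep(\beta)^\circ$;
\item $\jmath$ is injective;
\item $\Hom(X,Y)$ has a fixed dimension $d$.
\end{itemize}
The spaces $\Hom(X,Y)$ form a vector bundle $\mathcal H$ over $Z$, which has a dense open subset in common with $I_\alpha$. Hence $\dim Z+d=\dim I_\alpha$. By Lemma \ref{lem:schofield}(2), the codimension of $Z$ is
\begin{equation}\label{eq:codim}
d-\langle\alpha,\beta\rangle=\dim\Ext^1(X,Y).
\end{equation}
Suppose, for a contradiction, that this number is positive and that $d\geq 2$.

Using the trace pairing, regard an element of $\Ext^1(X,Y)^*$ as a map $B\colon Y_0\otimes E\to X_1$ which annihilates the image of \eqref{eq:complex}. Given $f\in\Hom(X,Y)$, define a covector on $\Rep(\alpha)\times\Rep(\beta)$ by
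\[P_f(B)\colon(\dot\iota,\dot\jmath)\mapsto\tr\big(B(\dot\jmath f_1-f_0\dot\iota)\big).\]
Extend $f$ to a local section of $\mathcal H$, and differentiate the equation $\jmath f_1=f_0\iota$ along $Z$. This shows that $\dot\jmath f_1-f_0\dot\iota$ lies in the image of \eqref{eq:complex} whenever $(\dot\iota,\dot\jmath)$ is tangent to $Z$. So $P_f$ maps $\Ext^1(X,Y)^*$ to the conormal space of $Z$. By \eqref{eq:codim}, these two spaces have the same positive dimension. Note that
\begin{equation}\label{eq:kernel}
P_f(B)=0\iff Bf_0=0\text{ and }f_1B=0.
\end{equation}

The determinant of $P_f$ vanishes at $f=0$, and it is non-zero when $f_0$ is invertible. It therefore defines a non-empty hypersurface in $\mathcal H$. Let $\Sigma$ be a component of this hypersurface. Then
\[\dim\Sigma=\dim I_\alpha-1>\dim Z,\]
so $f\neq0$ at a general point of $\Sigma$. As $\jmath$ is injective, $f_0\neq 0$. By \eqref{eq:kernel}, $f_0$ is not invertible. The generic rank of $f$ on $\Sigma$ is thus $\gamma=(z,w)$ with $0<w<a$. For $a=1$ this is already a contradiction.

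In general, Lemmas \ref{lem:schofield}(2) and \ref{lem:positive} give
\[\dim I_\gamma=\dim I_\alpha-\langle\alpha-\gamma,\beta-\gamma\rangle\leq\dim\Sigma.\]
A dense open subset of $\Sigma$ lies in the irreducible variety $I_\gamma$. It must be dense there, and
\[\langle\alpha-\gamma,\beta-\gamma\rangle=1.\]

We now apply the induction hypothesis to $\alpha-\gamma=(x-z,a-w)$ and $\beta-\gamma=(y-z,a-w)$. Since the Euler form is $1$, either alternative gives modules $X'$ and $Y'$ of these dimension vectors with $\Ext^1(X',Y')=0$. For any module $W$ of dimension vector $\gamma$, the composition $X'\oplus W\to W\to W\oplus Y'$ is a point of $I_\gamma$ with kernel $X'$ and cokernel $Y'$. By semicontinuity,
\[\Ext^1(\ker f,\coker f)=0\]
at a general point of $I_\gamma$, and hence at a general point of $\Sigma$.

At such a point there is a non-zero $B\in\Ext^1(X,Y)^*$ with $Bf_0=0$ and $f_1B=0$. These equations say that $B$, as a linear form, factors through the surjection
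\[\Hom(X_1,Y_0\otimes E)\to\Hom(\ker f_1,\coker f_0\otimes E).\]
This is part of a termwise surjective map from the complex \eqref{eq:complex} for $(X,Y)$ to the one for $(\ker f,\coker f)$. Therefore $B$ induces a non-zero linear form on $\Ext^1(\ker f,\coker f)$, a contradiction.
\end{proof}

\begin{cor}\label{cor:flags}
Let $U$ be a vector space of dimension $a$, and let $N'\subset R\subset U\otimes E$ be a general flag of given dimensions. Then the map
\[\fsl(U)\to\Hom\big(N',(U\otimes E)/R\big)\]
induced by $A\mapsto A\otimes1$ has maximal rank.
\end{cor}
\begin{proof}
The inclusions of $N'$ and $R$ in $U\otimes E$ are modules $X\subset Y$. By \eqref{eq:complex}, the groups $\Hom(X,Y)$ and $\Ext^1(X,Y)$ are the kernel and cokernel of
\[\End(U)\to\Hom\big(N',(U\otimes E)/R\big).\]
The kernel contains the scalars. A general point of $I_\alpha$ is isomorphic to an inclusion of this form. So by Theorem \ref{thm:rank}, some flag gives a map of maximal rank on $\fsl(U)$. This is an open condition on the flag.
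\end{proof}

\begin{rem}
The assumption $m\geq3$ is needed. For $m=2$, a general module $X$ of dimension vector $(a,a)$ is a sum of $a$ distinct modules of dimension vector $(1,1)$. Then $\Hom(X,X)$ and $\Ext^1(X,X)$ both have dimension $a$.
\end{rem}

\section{Lines in the Grassmannian}\label{sec:lines}

We return to $M=K(m;a,b)$, with the assumptions \eqref{eq:range}. In this section, we bound the rank of a quotient of $T_M$ in terms of its degree. The bound comes from counting boxes in a grid.

\subsection{The grid}
Let $\cQ$ be a non-zero torsion-free quotient of $T_M$. Choose a general point $U_1\otimes E\to U_2$ of $\GG$, with kernel $N$, and let $Q$ be the fibre of $\cQ$ at its image in $M$. Then choose general bases $\eta_1,\dots,\eta_b$ of $U_2$ and $\phi_1,\dots,\phi_{b'}$ of $N^*$. By \eqref{eq:tangent}, there are surjections
\[N^*\otimes U_2\to T\to Q.\]
Call the composition $\rho$.

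We draw $\phi_d\otimes\eta_c$ as the box in row $c$ and column $d$ of a $b\times b'$ grid. Let $L_{i,j}\subset N^*\otimes U_2$ be the span of the first $i$ rows together with the first $j$ columns. We write $(x)_+=\max(x,0)$.

\begin{lem}\label{lem:codim}
The image of $L_{i,j}$ in $T$ has codimension $\big((b-i)(b'-j)-h\big)_+$.
\end{lem}
\begin{proof}
Let $N'\subset N$ be the common kernel of $\phi_1,\dots,\phi_j$. Let $R\subset U_1\otimes E$ be the preimage of the span of $\eta_1,\dots,\eta_i$. Then $N'\subset R$ is a general flag, and
\[(N^*\otimes U_2)/L_{i,j}=\Hom\big(N',(U_1\otimes E)/R\big)\]
has dimension $(b-i)(b'-j)$. Now apply Corollary \ref{cor:flags}.
\end{proof}

The next lemma is the degree estimate used by Hwang in \cite{Hwang98,Hwang00}, applied to lines in $\GG$.

\begin{lem}\label{lem:line}
We have $\dim\rho(L_{1,1})\leq ea-1$.
\end{lem}
\begin{proof}
Let $C\subset\GG$ be the line through the chosen point with tangent vector $\phi_1\otimes\eta_1$. It is a general line, so it avoids any given subset of codimension at least two. Hence $C$ lies in $\GG^s$, and $\cQ$ pulls back to a quotient bundle $\cQ_C$ of $T_\GG|_C$ of degree $ea$. We have
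\[T_\GG|_C\cong\big(\cO(1)\oplus\cO^{\oplus b'-1}\big)\otimes\big(\cO(1)\oplus\cO^{\oplus b-1}\big).\]
At the chosen point, the summand $\cO(2)$ is spanned by $\phi_1\otimes\eta_1$, and the summands of positive degree span $L_{1,1}$. Tensors of rank one span $N^*\otimes U_2$, so $\rho(\phi_1\otimes\eta_1)\neq0$.

We can therefore choose $s$ line bundle summands whose fibres map isomorphically onto $Q$, including $\cO(2)$ and $\dim\rho(L_{1,1})-1$ copies of $\cO(1)$. Their sum is a subsheaf of $\cQ_C$ of full rank. Comparing degrees gives $ea\geq\dim\rho(L_{1,1})+1$.
\end{proof}

\begin{cor}\label{cor:indec}
The bundle $T_M$ is indecomposable.
\end{cor}
\begin{proof}
By Lemma \ref{lem:codim} and \eqref{eq:nu}, the image of $L_{1,1}$ in $T$ has dimension $\min(n,ma-1)=ma-1$. Suppose that $T_M=\cQ_1\oplus\cQ_2$ with both summands non-zero, and write $c_1(\cQ_i)=e_iH$. Lemma \ref{lem:line} bounds this dimension by $(e_1a-1)+(e_2a-1)=ma-2$.
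\end{proof}

\subsection{The rectangle of a quotient}
Define integers $1\leq k\leq b$ and $1\leq t\leq b'$ by
\[k=\dim\rho(L_{0,1}),\qquad k+t-1=\dim\rho(L_{1,1}).\]
The \emph{rectangle} of $\cQ$ is the set of boxes lying in both the first $k$ rows and the first $t$ columns. Lemma \ref{lem:line} says that
\begin{equation}\label{eq:hook}
k+t\leq ea.
\end{equation}
This is a counterpart of the hook length condition in Snow's description of twisted forms on Grassmannians \cite{Snow}.

\begin{lem}\label{lem:rectangle}
If $j\geq1$, then $\rho(L_{i,j})$ is spanned by the images of those boxes of $L_{i,j}$ which lie in the rectangle. In particular, $s\leq kt$.
\end{lem}
\begin{proof}
Since the bases are general, the image of each column has dimension $k$, and it is spanned by the first $k$ boxes of that column. Likewise, modulo the image of the first column, the image of each row has dimension $t-1$ and is spanned by the boxes in columns $2,\dots,t$.

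A box of $L_{i,j}$ below row $k$ can thus be replaced by the first $k$ boxes of its column. A box of $L_{i,j}$ in the first $k$ rows and to the right of column $t$ can be replaced by the first $t$ boxes of its row and the first $k$ boxes of the first column. All the boxes used lie in $L_{i,j}$, as $j\geq1$.
\end{proof}

Set $u=b-k$ and $v=b'-t$.

\begin{prop}\label{prop:boxes}
For $0\leq i\leq k$ and $1\leq j\leq b'$, we have
\begin{equation}\label{eq:boxes}
r\geq iv+ju-\big(h-(b-i)(b'-j)\big)_+.
\end{equation}
If $\cQ$ is destabilizing, then also
\begin{equation}\label{eq:uv}
k>\nu,\qquad u+v\geq(m-e)a\geq a,\qquad r\leq\nu(u+v).
\end{equation}
\end{prop}
\begin{proof}
By Lemma \ref{lem:codim}, the image of $L_{i,j}$ in $T$ has dimension
\[ib'+jb-ij-\big(h-(b-i)(b'-j)\big)_+.\]
By Lemma \ref{lem:rectangle}, its image in $Q$ has dimension at most
\[kt-(k-i)(t-j)_+\leq it+jk-ij.\]
The kernel of $T\to Q$ has dimension $r$, so subtracting gives \eqref{eq:boxes}.

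Now let $\cQ$ be destabilizing. By \eqref{eq:destab} and \eqref{eq:hook},
\[\nu ea\leq s\leq kt<kea,\]
so $k>\nu$. The other inequalities follow from $u+v=ma-k-t$ together with \eqref{eq:destab} and \eqref{eq:hook}.
\end{proof}

We obtain the first estimate by taking the same number of rows and columns.

\begin{prop}\label{prop:first}
Suppose that $\cQ$ is destabilizing, and let $J=\lfloor\nu\rfloor+1$. Then $J^2\leq ea(J-\nu)$. In particular,
\begin{equation}\label{eq:first}
J^2\leq(m-1)a(J-\nu).
\end{equation}
\end{prop}
\begin{proof}
Since $J\leq k\leq b'$, we can take $i=j=J$ in \eqref{eq:boxes}. Note that
\begin{equation}\label{eq:sigma}
h-(b-J)(b'-J)=ma(J-\nu)-J^2.
\end{equation}
Using \eqref{eq:uv}, we get
\[\big(ma(J-\nu)-J^2\big)_+\geq (J-\nu)(u+v)\geq(J-\nu)(m-e)a>0,\]
and the claim follows.
\end{proof}

\begin{eg}
Let $M=K(3;7,9)$, which has dimension $60$. The grid is $9\times12$, and $h=48$ and $J=3$. Take $e=2$, so that $k+t\leq14$. In the picture, $L_{3,3}$ is shaded and the rectangle with $(k,t)=(5,9)$ is outlined.
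\[\begin{tikzpicture}[scale=0.35]
\fill[gray!35] (0,0) rectangle (3,9);
\fill[gray!35] (0,6) rectangle (12,9);
\draw (0,0) grid (12,9);
\draw[line width=0.7mm] (0,4) rectangle (9,9);
\end{tikzpicture}\]
There are $33$ shaded boxes in the rectangle. There are $54$ white boxes in the grid, so the image of $L_{3,3}$ has codimension $54-48=6$ in $T$. Hence $s\leq39$, whereas a destabilizing quotient with $e=2$ has $s\geq40$.
\end{eg}

\section{Osculating filtrations}\label{sec:osculating}

Proposition \ref{prop:first} gives no information when $m$ is large compared with $a$ and $b$. In this section, we find a second estimate, which covers that range. It uses the action of $\GL(E)$. We call a quotient of $T_M$ \emph{invariant} if its kernel is preserved by $\GL(E)$.

\begin{lem}\label{lem:invariant}
If $T_M$ is not stable, then it has an invariant destabilizing quotient.
\end{lem}
\begin{proof}
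If $T_M$ is not semistable, take the quotient by the maximal destabilizing subsheaf. Otherwise, let $\cF$ be the saturation of the sum of all stable subsheaves with the same slope as $T_M$. It is non-zero and invariant. In codimension one, it agrees with a direct sum of stable reflexive sheaves of this slope (see \cite[\S\S1.5--1.6]{HL}). If $\cF=T_M$, then by reflexivity $T_M$ is such a direct sum, and it is stable by Corollary \ref{cor:indec}. Hence $T_M/\cF$ is a destabilizing quotient.
\end{proof}

The proof of the next lemma uses the second fundamental form, as in the Grauert--M\"ulich theorem \cite{OSS}. Slopes on $\PP(V)$ are normalized so that $\cO(1)$ has slope $1$.

\begin{lem}\label{lem:osculating}
Let $\cS\subset V^*\otimes\cO_{\PP(V)}$ be a saturated semistable subsheaf of rank $s_0>0$ and slope $-\mu$. Suppose that $\cS$ is not contained in $W\otimes\cO$ for any proper subspace $W\subset V^*$. Then
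\[\mu\geq1-\frac{s_0}{\dim V}.\]
\end{lem}
\begin{proof}
Set $\cS_{-1}=0$ and $\cS_0=\cS$. Let $\cS_{i+1}$ be the smallest saturated subsheaf of $V^*\otimes\cO$ which contains $\cS_i$ and the first derivatives of its local sections. This chain stabilizes at a saturated subsheaf closed under differentiation. Such a subsheaf has the form $W\otimes\cO$, so it is all of $V^*\otimes\cO$.

Differentiation induces $\cO$-linear, generically surjective maps
\[(\cS_i/\cS_{i-1})\otimes T_{\PP(V)}\to\cS_{i+1}/\cS_i.\]
By the Euler sequence, $T_{\PP(V)}$ is a quotient of $V\otimes\cO(1)$. So the torsion-free sheaf $\cS_i/\cS_{i-1}$ receives a generically surjective map from a sum of copies of $\cS(i)$. As $\cS$ is semistable, each non-zero $\cS_i/\cS_{i-1}$ with $i\geq1$ has slope at least $i-\mu\geq1-\mu$. Adding degrees,
\[0=\deg(V^*\otimes\cO)\geq-s_0\mu+(\dim V-s_0)(1-\mu),\]
which is the required inequality.
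\end{proof}

\begin{prop}\label{prop:second}
If $T_M$ is not stable, then
\begin{equation}\label{eq:second}
n^2\leq mg^2.
\end{equation}
\end{prop}
\begin{proof}
Let $\cQ$ be an invariant destabilizing quotient. Outside a subset of codimension at least two in $\PP(V)$, its pullback is a vector bundle of degree $eab$. It is a quotient of $T_{\PP(V)}$, and hence of $V\otimes\cO(1)$. Dualizing, twisting and extending, we obtain a saturated subsheaf of $V^*\otimes\cO$ of rank $s$ and degree $s-eab$.

Let $\cS$ be the first term of its Harder--Narasimhan filtration. It is invariant under $\GL(U_1)\times\GL(U_2)\times\GL(E)$, and this group acts irreducibly on $V^*$. So Lemma \ref{lem:osculating} applies, and gives
\[\frac{eab}{s}-1\geq\mu\geq1-\frac{s_0}{mab}\geq1-\frac{s}{mab}.\]
Put $\theta=e/m$ and $\sigma=s/(mab)$. Both lie strictly between $0$ and $1$, by \eqref{eq:destab} and \eqref{eq:hook}. The inequality reads $\theta/\sigma+\sigma\geq2$, or equivalently $(1-\sigma)^2\geq1-\theta$. Since $\cQ$ is destabilizing and $mab=n+g$,
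\[\frac{n}{n+g}\leq\frac{\sigma}{\theta}\leq\frac{1-\sqrt{1-\theta}}{\theta}=\frac{1}{1+\sqrt{1-\theta}}.\]
Therefore $g^2/n^2\geq1-\theta\geq1/m$.
\end{proof}

\begin{eg}
Suppose that $b=a+1$. Then $g=2ab$ and $n=(m-2)ab$, so \eqref{eq:second} becomes $(m-2)^2\leq4m$. Thus $K(m;a,a+1)$ has a stable tangent bundle for all $m\geq8$.
\end{eg}

\section{Stability of the tangent bundle}\label{sec:proof}

The two estimates are almost incompatible. The precise statement is the following lemma, which is proved in Appendix \ref{ap:numerical}.

\begin{lem}\label{lem:numerical}
Suppose that $(m,a,b)$ satisfies \eqref{eq:range}, \eqref{eq:first} and \eqref{eq:second}. Then $b=a+1$, and one of the following holds:
\begin{enumerate}
\item $(m,a)$ is $(3,5)$ or $(3,8)$, or $4\leq m\leq7$ and $a=m-1$;
\item $(m,a)=(3,3)$;
\item $a=2$ and $m\in\{3,6,7\}$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
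By Example \ref{eg:grass} and the reduction before it, we may assume \eqref{eq:range}. Suppose that $T_M$ is not stable, and let $\cQ=T_M/\cF$ be an invariant destabilizing quotient. By Propositions \ref{prop:first} and \ref{prop:second}, we are in one of the cases of Lemma \ref{lem:numerical}. We use \eqref{eq:boxes} and \eqref{eq:uv}. Since $k>\nu$, every $i\leq\lfloor\nu\rfloor+1$ is allowed in \eqref{eq:boxes}.

\emph{Case (1).} Here $\nu$ is an integer. The last two columns of the table give the value of $(b-i)(b'-j)$ for two choices of $(i,j)$.
\[\begin{array}{ccccccc}
\toprule
(m,a)&b&b'&h&\nu&(\nu,\nu+1)&(\nu+1,1)\\
\midrule
(3,5)&6&9&24&2&24&24\\
(3,8)&9&15&63&3&66&70\\
(m,m-1)&m&m(m-2)&m(m-2)&m-2&2(h-m+1)&h-1\\
\bottomrule
\end{array}\]
For $(i,j)=(\nu,\nu+1)$ the value is at least $h$. So $r\geq\nu(u+v)+u$, and \eqref{eq:uv} forces $u=0$. For $(i,j)=(\nu+1,1)$ the value is at least $h-1$. So $r\geq(\nu+1)v-1$, and \eqref{eq:uv} forces $v\leq1$. This contradicts $u+v\geq a$.

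\emph{Case (2).} Here $b=4$, $b'=5$, $h=8$ and $\nu=4/3$. Taking $(i,j)=(2,1)$ gives $r\geq u+2v$, and taking $(i,j)=(0,3)$ gives $r\geq3u$. Hence
\[4r\geq3(u+2v)+3u=6(u+v),\]
which contradicts \eqref{eq:uv}.

\emph{Case (3).} Here $(a,b)=(2,3)$. At a general point of $M$, the fibre of $\cF$ is a subspace of $T$ of dimension $r$, with $0<r<n$. It is preserved by the stabilizer of the point in $\GL(E)$.

Let $m=3$. A general point of $V$ is a $3\times2$ matrix of linear forms on $\PP^2$. It is the Hilbert--Burch matrix of three non-collinear points, and these points determine it up to the action of $G$. So the stabilizer in $\PGL(E)$ is the normalizer of a maximal torus. The orbit has dimension $6=n$, and hence $T$ is the sum of the six root spaces of $\fsl(E)$. The normalizer acts irreducibly on this sum, a contradiction.

Let $m=6$ or $7$, and put $W=\Hom(U_1,U_2)$. A general point of $V$ is a surjection $E\to W$. Write $E=W\oplus\CC^{m-6}$ accordingly. Then $\SL(U_1)\times\SL(U_2)$ acts on $E$ through the first summand, and it fixes the point of $M$. As a representation of this group,
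\[T\cong\big(\End(W)\oplus W^{\oplus m-6}\big)/\operatorname{Lie}(G)\cong\big(\fsl(U_1)\otimes\fsl(U_2)\big)\oplus W^{\oplus m-6}.\]
For $m=6$ this is irreducible, a contradiction. For $m=7$ its irreducible summands have dimensions $24$ and $6$, so $r\geq6$. But in this case $\nu=15/7$ and $J=3$, and Proposition \ref{prop:first} gives $9\leq12e/7$. Thus $e=6$, and \eqref{eq:destab} gives $r\leq30/7$. This contradiction completes the proof.
\end{proof}

\appendix
\section{Comparison of the two estimates}\label{ap:numerical}

In this appendix, we prove Lemma \ref{lem:numerical}. Put $\epsilon=J-\nu\in(0,1]$. Since $\nu\geq1$, the function $(\nu+\epsilon)^2/\epsilon$ is decreasing in $\epsilon$ on $(0,1]$. So \eqref{eq:first} implies
\begin{equation}\label{eq:weak}
(\nu+1)^2\leq(m-1)a.
\end{equation}

\subsection*{The case $m\leq7$ and $b\geq a+2$}
As $n$ increases with $b$, we have $n\geq(m-2)a(a+2)-3$. Hence
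\[m(\nu+1)\geq(m-2)a+C,\qquad\text{where } C=3m-4-3/a.\]
The square of the right hand side is at least $4(m-2)aC$. So \eqref{eq:weak} gives
\[4(m-2)C\leq m^2(m-1).\]
For $m=4,5,6,7$, the left hand side is at least $52,114,200,310$ respectively, and the right hand side is $48,100,180,294$. So $m=3$, and then $a\leq6$. The only pair allowed by \eqref{eq:range} is $(a,b)=(5,7)$. For this pair $\nu=32/15$ and $J=3$, so \eqref{eq:first} reads $9\leq26/3$, which is false.

\subsection*{The case $m\leq7$ and $b=a+1$}
Now $\nu=(m-2)(a+1)/m$, and \eqref{eq:weak} factors as
\[(a-m+1)\big((m-2)^2a-4(m-1)\big)\leq0.\]
Thus $2\leq a\leq8$ if $m=3$; $a=3$ if $m=4$; and $2\leq a\leq m-1$ if $m=5,6,7$. This leaves twenty pairs $(m,a)$. Ten of them are listed in Lemma \ref{lem:numerical}. The other ten violate \eqref{eq:first}, as the table shows.
\[\begin{array}{cccc}
\toprule
(m,a)&\nu&J^2&(m-1)a(J-\nu)\\
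\midrule
(3,4)&5/3&4&8/3\\
(3,6)&7/3&9&8\\
(3,7)&8/3&9&14/3\\
(5,2)&9/5&4&8/5\\
(5,3)&12/5&9&36/5\\
(6,3)&8/3&9&5\\
(6,4)&10/3&16&40/3\\
(7,3)&20/7&9&18/7\\
(7,4)&25/7&16&72/7\\
(7,5)&30/7&25&150/7\\
\bottomrule
\end{array}\]

\subsection*{The case $m\geq8$}
We show that this case does not occur. Let $\lambda=b/a$. Inequality \eqref{eq:second} is equivalent to
\begin{equation}\label{eq:ratio}
\frac{g}{ab}\geq\frac{m}{1+\sqrt m}.
\end{equation}
The right hand side increases with $m$, and at $m=8$ it exceeds $25/12$. Since $g/(ab)<\lambda+1/\lambda$, we get $\lambda>4/3$. We also get $b\geq a+2$, because $g/(ab)=2$ when $b=a+1$.

Set $p=b-J\geq0$ and $q=b'-J=ma-2b+p\geq p$. By the definition of $J$, and by \eqref{eq:first} and \eqref{eq:sigma},
\begin{equation}\label{eq:pq}
g\leq(p+1)ma,\qquad pq<h.
\end{equation}

Suppose that $p=0$. Then $m\geq g/a$, so \eqref{eq:ratio} also holds with $g/a$ in place of $m$. This gives $a(b-1)^2\leq g$, that is,
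\[(b-1)\big((a-1)(b-1)-2\big)\leq a^2.\]
If $a=2$, then $b\geq5$ and the left hand side is at least $8$. If $a\geq3$, it is at least $(a+1)(a^2-3)$. In both cases it exceeds $a^2$.

Suppose that $p=1$. Then \eqref{eq:pq} gives $ma\leq a^2+2b-3$ and $a^2+b^2-1\leq2ma$. Together these imply $(b-2)^2<a^2$, which contradicts $b\geq a+2$.

Finally, suppose that $p\geq2$. From $p^2\leq pq<a^2$ we get $p+1\leq a$. So $g\leq ma^2$, and hence $\lambda^2<m$. Moreover $g\leq\frac32pma$ and $q\geq ma(1-2\lambda/m)\geq0$, so
\[g\Big(1-\frac{2\lambda}{m}\Big)\leq\frac32pq<\frac32a^2.\]
Since $g\geq a^2(\lambda^2+3/4)$, we conclude that
\begin{equation}\label{eq:last}
\Big(\lambda^2+\frac34\Big)\Big(1-\frac{2\lambda}{m}\Big)<\frac32.
\end{equation}
If $\lambda>3$, then $1-2\lambda/m>1-2/\lambda>1/3$, and \eqref{eq:last} fails. If $4/3<\lambda\leq3$, the left hand side of \eqref{eq:last} is at least $(\lambda^2+3/4)(1-\lambda/4)$. This function is concave on $[4/3,3]$, and its values at the endpoints are $91/54$ and $39/16$. Both exceed $3/2$, so \eqref{eq:last} fails again. This proves Lemma \ref{lem:numerical}. \qed

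\begin{thebibliography}{99}

\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~A. Griffiths, and J.~Harris, \emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

\bibitem{Drezet87} J.-M. Dr\'ezet, \emph{Fibr\'es exceptionnels et vari\'et\'es de modules de faisceaux semi-stables sur $\PP_2(\CC)$}, J. Reine Angew. Math. \textbf{380} (1987), 14--58.

\bibitem{Drezet88} J.-M. Dr\'ezet, \emph{Groupe de Picard des vari\'et\'es de modules de faisceaux semi-stables sur $\PP_2(\CC)$}, Ann. Inst. Fourier \textbf{38} (1988), no.~3, 105--168.

\bibitem{FRS} H.~Franzen, M.~Reineke, and S.~Sabatini, \emph{Fano quiver moduli}, Canad. Math. Bull. \textbf{64} (2021), 984--1000.

\bibitem{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, second ed., Cambridge University Press, 2010.

\bibitem{Hwang98} J.-M. Hwang, \emph{Stability of tangent bundles of low dimensional Fano manifolds with Picard number 1}, Math. Ann. \textbf{312} (1998), 599--606.

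\bibitem{Hwang00} J.-M. Hwang, \emph{Tangent vectors to Hecke curves on the moduli space of rank 2 bundles over an algebraic curve}, Duke Math. J. \textbf{101} (2000), 179--187.

\bibitem{Kanemitsu} A.~Kanemitsu, \emph{Fano manifolds and stability of tangent bundles}, J. Reine Angew. Math. \textbf{774} (2021), 163--183.

\bibitem{King} A.~D. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford Ser. (2) \textbf{45} (1994), 515--530.

\bibitem{OSS} C.~Okonek, M.~Schneider, and H.~Spindler, \emph{Vector bundles on complex projective spaces}, Birkh\"auser, 1980.

\bibitem{Peternell} T.~Peternell, \emph{Subsheaves in the tangent bundle: integrability, stability and positivity}, School on Vanishing Theorems and Effective Results in Algebraic Geometry (Trieste, 2000), ICTP Lect. Notes, vol.~6, 2001, pp.~285--334.

\bibitem{PW} T.~Peternell and J.~A. Wi\'sniewski, \emph{On stability of tangent bundles of Fano manifolds with $b_2=1$}, J. Algebraic Geom. \textbf{4} (1995), 363--384.

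\bibitem{Ramanan} S.~Ramanan, \emph{Holomorphic vector bundles on homogeneous spaces}, Topology \textbf{5} (1966), 159--177.

\bibitem{Reid} M.~Reid, \emph{Bogomolov's theorem $c_1^2\leq4c_2$}, Proceedings of the International Symposium on Algebraic Geometry (Kyoto, 1977), Kinokuniya, 1978, pp.~623--642.

\bibitem{Schofield} A.~Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. (3) \textbf{65} (1992), 46--64.

\bibitem{Snow} D.~M. Snow, \emph{Cohomology of twisted holomorphic forms on Grassmann manifolds and quadric hypersurfaces}, Math. Ann. \textbf{276} (1986), 159--176.

\bibitem{UY} K.~Uhlenbeck and S.-T. Yau, \emph{On the existence of Hermitian--Yang--Mills connections in stable vector bundles}, Comm. Pure Appl. Math. \textbf{39} (1986), S257--S293.

\bibitem{Umemura} H.~Umemura, \emph{On a theorem of Ramanan}, Nagoya Math. J. \textbf{69} (1978), 131--138.

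\bibitem{XuZhuang} C.~Xu and Z.~Zhuang, \emph{Open problems in K-stability of Fano varieties}, arXiv:2601.15576, 2026.

\end{thebibliography}
\end{document}
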